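\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ALG}{\mathrm{ALG}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Mean-only Prophet Secretary via a Linear Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider prophet secretary when nothing is known about the distributions
except the expected maximum. Feng, Jin, Wu, and Xiang showed that a fixed
concave decreasing threshold function is $0.6902$-competitive, which exceeded
the best ratio then known with full information. Their proof ends with a
computer-verified linear program with millions of constraints. We give a short
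proof of their theorem that needs no computer and has the slightly better ratio
$0.691$. It analyzes a linear threshold, uses one probabilistic inequality
proved by induction, and ends with one cubic and two quadratics in a single
variable.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Independent nonnegative values $X_1,\ldots,X_n$ are revealed one at a time. An
online algorithm may keep one of them, and it cannot return to a value that it
has passed over. Its expected reward is compared with $\E[X^*]$, where
$X^*=\max_i X_i$. When the order is fixed, the best possible ratio is
$1/2$~\cite{KS77}. When the order is uniformly random, the problem is called
\emph{prophet secretary}, and the single number $\E[X^*]$ is enough information
to obtain $1-1/e$~\cite{EHLM17,EHKS18}. The algorithm of~\cite{EHKS18} gives each
variable a uniform arrival time in $[0,1]$ and takes the first one that lies
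above a decreasing curve.

Feng, Jin, Wu, and Xiang~\cite{FJWX26} discovered that a better curve raises
the ratio of this algorithm to $0.6902$. Their curve has twenty linear pieces.
Its analysis combines two bounds on the algorithm's utility with a correction
term, and then linearizes and discretizes the result. The final linear program
has more than six million constraints. The argument that they give without this
program reaches $0.6385$. Can the full guarantee be proved by hand?

\subsection{Our Results}

We show that it can. The following is Theorem~1.2 of~\cite{FJWX26}, with
$0.691$ in place of $0.6902$.

\begin{theorem}\label{thm:secretary}
Let $\omega=1-1/4000$, and consider the continuous, concave, strictly
decreasing function
\[
 \theta(t)=\min\left\{\frac45-\frac58\cdot\frac t\omega,\ \ 700\cdot(1-t)\right\},
 \qquad t\in[0,1].
\]
For every $n$ and every prophet secretary input, the non-adaptive algorithm with
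threshold function $\E[X^*]\cdot\theta$ satisfies
\[
 \E[\ALG]\ge0.691\cdot\E[X^*].
\]
\end{theorem}

The second piece of $\theta$ is present only to meet the convention
$\theta(1)=0$ of~\cite{FJWX26}. The work is done for the straight line
$4/5-5t/8$, for which we prove the ratio $0.69125$. The proof is self-contained.
Table~\ref{tab:proofs} compares it with the earlier ones.

The other headline result of~\cite{FJWX26} is the ratio $0.7419$ for i.i.d.\
variables (their Theorem~1.1), which rests on a separate computation. We do not
reprove it. For i.i.d.\ inputs our argument gives only the ratio above.

\begin{table}[htb]
\centering
\caption{Precommitted mean-only thresholds for prophet secretary.}
\label{tab:proofs}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Threshold & Ratio & Proof & Source\\
\midrule
$1-e^{t-1}$ & $1-1/e$ & By hand & \cite{EHKS18}\\
Two linear pieces & $0.6385$ & By hand & \cite{FJWX26}\\
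Twenty linear pieces & $0.6902$ & Computer-verified LP & \cite{FJWX26}\\
One line and a final drop & $\mathbf{0.691}$ & \textbf{By hand} & \textbf{This note}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Techniques}

Call a variable a \emph{success} if it exceeds the threshold when it arrives,
whether or not the algorithm has already stopped.

\paragraph{Counting Successes.}
For a linear threshold, the expected excess of a variable over the threshold at
time $t$ is an affine function of its probability of succeeding by time $t$.
This lets us bound the reward using only the probabilities of seeing no success
and exactly one success by each time, together with one scalar $\mu$ determined
by the law of $X^*$. For a good ratio, the line has to end above zero.

\paragraph{Conditioning on the Second Success.}
Feng et al.\ write their bound as the expectation of a function of the stopping
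time, which is the time of the first success, and then bound that function
pointwise. We follow this plan with the time of the \emph{second} success. We
then need the conditional probability of no success given at most one.
Lemma~\ref{lem:odds} bounds it by an expression that is linear in the law of
$X^*$. After that, only $\mu$ remains to be optimized.

\subsection{Related Work}

\paragraph{Random arrival with known distributions.}
The ratio $1-1/e$ was first exceeded by Azar, Chiplunkar, and
Kaplan~\cite{ACK18}. Later work reached $0.669$~\cite{CSZ19},
$0.6724$~\cite{Har25}, and $0.688$~\cite{CHLT25}. An algorithm that learns the
order only as it unfolds cannot exceed $0.7235$~\cite{GMS23}.

\paragraph{Mean-only algorithms.}
The closest work is~\cite{FJWX26}, which also proves an upper bound of
$0.694451$ for deterministic precommitted thresholds. The hard inputs of that
proof guided our choice of line. Li~\cite{Li26} extends the upper bound to
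randomized thresholds. He also reports a ratio of $0.7005$ for an adaptive rule,
using a reduction to deterministic values and an interval-arithmetic
computation.\footnote{The reduction uses
$\E[1-\widetilde X^*]\cdot\E[\tau]\ge\E[(1-\widetilde X^*)\cdot\tau]$, where
$\widetilde X^*$ is a truncated maximum and $\tau$ is the stopping time. Both
$1-\widetilde X^*$ and the conditional mean of $\tau$ are nonincreasing in the
values, so Harris's inequality appears to us to give the opposite direction. We
use no result of~\cite{Li26}.}
An adaptive rule does not give Theorem~\ref{thm:secretary}.

\paragraph{Sources of the tools.}
Splitting the reward into revenue and utility is standard~\cite{KW12,EHKS18}.
Our Lemma~\ref{lem:reward} is a constant-slope version
of~\cite[Lemma~4.1]{FJWX26}, from which we take the idea of keeping the
leave-one-out survival probabilities. Our averaging over the second success
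resembles Li's averaging over an independent clock for deterministic
values~\cite{Li26}. The sum of odds in Lemma~\ref{lem:odds} is familiar from
Bruss's odds theorem~\cite{Bru00}, but we do not know an earlier source for the
lemma itself.

\section{Preliminaries}\label{sec:preliminaries}

An input consists of independent nonnegative variables $X_1,\ldots,X_n$ with
$\E[X^*]<\infty$. Variable $i$ arrives at time $t_i$. The times are uniform on
$[0,1]$ and are independent of each other and of the values. An algorithm that
knows $n$ can produce such times from a random order by drawing and sorting $n$
uniform numbers in advance. The algorithm with threshold function $\theta$ takes
the earliest variable with $X_i>\theta(t_i)$. Its reward is $\ALG_\theta$, which
is zero if there is no such variable. We write $x^+=\max\{x,0\}$.

Until Section~\ref{sec:transfer} we work with the line
\[
 \ell(t)=\frac45-\frac58\cdot t,\qquad\text{which ends at}\quad\ell(1)=\frac7{40}.
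\]
The \emph{eligibility times} of variable $i$ and of the maximum are
\[
 u_i=\min\left\{1,\ \frac85\cdot\Big(\frac45-X_i\Big)^+\right\},
 \qquad u^*=\min_i u_i.
\]
Checking the cases $X_i\ge\ell(0)$, $\ell(1)\le X_i<\ell(0)$, and $X_i<\ell(1)$
gives
\begin{equation}\label{eq:excess}
 \big(X_i-\ell(t)\big)^+=\Big(X_i-\frac45\Big)^++\frac58\cdot(t-u_i)^+,
 \qquad t\in[0,1].
\end{equation}
Variable $i$ is a \emph{success} if $X_i>\ell(t_i)$, which almost surely is the
same as $t_i>u_i$. Hence it succeeds by time $t$ with probability
\[
 P_i(t)=\E\big[(t-u_i)^+\big],
\]
independently of the other variables. Let $N(t)$ be the number of successes by
time $t$, and define
\begin{align*}
 S_0(t)&=\PP\big(N(t)=0\big)=\prod_j\big(1-P_j(t)\big),\\
 S_1(t)&=\PP\big(N(t)=1\big)=\sum_iP_i(t)\cdot\prod_{j\ne i}\big(1-P_j(t)\big).
\end{align*}
Finally, let
\[
 \mu=0.68-\E[u^*]\in[-0.32,\ 0.68].
\]
All decimals in the proofs are exact.

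\section{Prophet Secretary}\label{sec:secretary}

We first prove an additive bound for the line. When $\E[X^*]=1$, it gives the
ratio $0.69125$. Section~\ref{sec:transfer} deduces Theorem~\ref{thm:secretary}
from it.

\begin{theorem}\label{thm:line}
Every input with $\E[X^*]\le1$ satisfies $\E[\ALG_\ell]\ge\E[X^*]-0.30875$.
\end{theorem}

\subsection{Characterizing the Expected Reward}

\begin{lemma}\label{lem:reward}
If $\E[X^*]\le1$, then $\E[\ALG_\ell]\ge\E[X^*]-\frac15-\frac58\cdot\Lambda$, where
\[
 \Lambda=\int_0^1\big(\mu\cdot S_0(t)-S_1(t)\big)\,dt+0.28\cdot S_0(1).
\]
\end{lemma}

\begin{proof}
Split a value $X_i$ accepted at time $t$ into revenue $\ell(t)$ and utility
$X_i-\ell(t)$. Let $\tau$ be the acceptance time, with $\tau=1$ if there is no
success. Then $\E[\tau]=\int_0^1S_0(t)\,dt$, and the expected revenue is
\begin{equation}\label{eq:revenue}
 \E[\ell(\tau)]-\ell(1)\cdot S_0(1)
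 =\frac45-\frac58\cdot\E[\tau]-\frac7{40}\cdot S_0(1).
\end{equation}
A variable arriving at time $t$ is reached exactly when no other variable has
succeeded earlier. By independence and~\eqref{eq:excess}, the expected utility is
\begin{equation}\label{eq:utility}
 \sum_i\int_0^1\E\big[(X_i-\ell(t))^+\big]\cdot\prod_{j\ne i}\big(1-P_j(t)\big)\,dt
 \ \ge\ h\cdot\E[\tau]+\frac58\cdot\int_0^1S_1(t)\,dt,
\end{equation}
where $h=\sum_i\E[(X_i-4/5)^+]$. For the first term on the right we used
$\prod_{j\ne i}(1-P_j(t))\ge S_0(t)$. Next,
\[
 \sum_i\Big(X_i-\frac45\Big)^+\ge\Big(X^*-\frac45\Big)^+
 =X^*-\frac45+\Big(\frac45-X^*\Big)^+\ge X^*-\frac45+\frac58\cdot u^*.
\]
Taking expectations and substituting $\E[u^*]=0.68-\mu$ gives
$h\ge\frac58\cdot(1-\mu)-(1-\E[X^*])$. Since $\E[\tau]\le1$ and $\E[X^*]\le1$,
\[
 h\cdot\E[\tau]\ge\frac58\cdot(1-\mu)\cdot\E[\tau]-\big(1-\E[X^*]\big).
\]
Insert this into~\eqref{eq:utility}, add~\eqref{eq:revenue}, and use
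$\frac7{40}=\frac58\cdot0.28$.
\end{proof}

\subsection{No Success versus at Most One Success}

For $x\in[0,1]$, define the continuous decreasing function
\begin{equation}\label{eq:g}
 g(x)=\max_{0\le\eta\le1}\big\{\eta-\eta^2x\big\}
 =\begin{cases}1-x,&x\le1/2,\\ 1/(4x),&x\ge1/2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:odds}
Let $Z_1,\ldots,Z_n$ be independent random variables in $[0,1]$, with means
$p_1,\ldots,p_n$. Let $N$ be a sum of independent Bernoulli variables with these
means. Then
\[
 \PP(N=0)\le\PP(N\le1)\cdot\E\Big[g\big(\max_iZ_i\big)\Big].
\]
\end{lemma}

\begin{proof}
Replacing each $Z_i$ by $\min\{\lfloor kZ_i\rfloor,k-1\}/k$ changes both sides
by $o(1)$ as $k\to\infty$. So we may assume that each $Z_i$ takes finitely many
values, all less than $1$. Then $\PP(N=1)/\PP(N=0)=\sum_ip_i/(1-p_i)$, and the
claim becomes
\begin{equation}\label{eq:odds}
 \Big(1+\sum_i\frac{p_i}{1-p_i}\Big)^{-1}\le\E\Big[g\big(\max_iZ_i\big)\Big].
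\end{equation}
We use induction on the number of pairs $(i,x)$ with $x>0$ and $\PP(Z_i=x)>0$.
If there are none, both sides equal $1$.

Otherwise, take a pair with the largest $x$. Relabel so that $i=1$, and let
$q=\PP(Z_1=x)$. Let $Z_1'$ be independent of the other variables, with the law
of $Z_1$ conditioned on $Z_1\ne x$. If $q=1$, take $Z_1'=0$. Put
\[
 w=1-\E[Z_1'],\qquad r=\sum_{i\ge2}\frac{p_i}{1-p_i},\qquad
 \varphi(v)=\frac v{1+rv}.
\]
The left side of~\eqref{eq:odds} is $\varphi(1-p_1)$, and for
$Z_1',Z_2,\ldots,Z_n$ it is $\varphi(w)$. Whenever $Z_1=x$, the maximum equals
$x$. The induction hypothesis therefore gives
\begin{equation}\label{eq:induction}
 \E\Big[g\big(\max_iZ_i\big)\Big]\ge(1-q)\cdot\varphi(w)+q\cdot g(x).
\end{equation}
Let $T$ be the tangent line of $\varphi$ at $w$. With $\eta=1/(1+rw)\in(0,1]$, we
have $\varphi(w)=\eta w$ and $\varphi'(w)=\eta^2$. Since $w\le1$,
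\[
 T(1-x)=(\eta-\eta^2)\cdot w+\eta^2\cdot(1-x)\le\eta-\eta^2x\le g(x).
\]
Because $1-p_1=(1-q)\cdot w+q\cdot(1-x)$ and $\varphi$ is concave on $[0,1]$,
the right side of~\eqref{eq:induction} is at least
\[
 (1-q)\cdot T(w)+q\cdot T(1-x)=T(1-p_1)\ge\varphi(1-p_1).\qedhere
\]
\end{proof}

\subsection{From the Second Success to a Pointwise Guarantee}

Let $\sigma$ be the arrival time of the second success, with $\sigma=\infty$ if
there are fewer than two. Thus $\PP(\sigma>t)=S_0(t)+S_1(t)$ for $t\in[0,1]$.
Lemma~\ref{lem:odds}, applied to $Z_i=(t-u_i)^+$, gives
\[
 S_0(t)\le\PP(\sigma>t)\cdot G(t),
 \qquad\text{where}\quad G(t)=\E\big[g\big((t-u^*)^+\big)\big].
\]
Define the deterministic function $\Gamma$ on $[0,1]\cup\{\infty\}$ by
\[
 \Gamma(s)=\int_0^s\big((1+\mu)\cdot G(t)-1\big)\,dt\quad(0\le s\le1),
 \qquad\Gamma(\infty)=\Gamma(1)+0.28\cdot G(1).
\]
We have $\mu\cdot S_0(t)-S_1(t)=(1+\mu)\cdot S_0(t)-\PP(\sigma>t)$ and $1+\mu>0$.
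Hence, by Fubini's theorem,
\begin{equation}\label{eq:average}
 \Lambda\le\int_0^1\PP(\sigma>t)\cdot\big((1+\mu)\cdot G(t)-1\big)\,dt
 +0.28\cdot\PP(\sigma=\infty)\cdot G(1)=\E[\Gamma(\sigma)].
\end{equation}
The next lemma bounds $\Gamma$ everywhere, so the law of $\sigma$ plays no
further role.

\begin{lemma}\label{lem:pointwise}
For every $s\in[0,1]\cup\{\infty\}$, we have $\Gamma(s)\le0.174$.
\end{lemma}

\begin{proof}
\emph{Case 1: $s\le1$.}
If $\mu\le0$, then $\Gamma(s)\le0$ because $G\le1$. Suppose that $\mu>0$, and
note that $\mu/(1+\mu)<1/2$. For fixed $u^*$, consider the function
$t\mapsto(1+\mu)\cdot g((t-u^*)^+)-1$. It equals $\mu$ until time $u^*$, then
decreases with slope $-(1+\mu)$ until it reaches zero, and is negative
afterwards. Its integral over $[0,s]$ is thus at most the area of a rectangle
plus that of a triangle, namely $\mu\cdot u^*+\mu^2/(2(1+\mu))$. Taking
expectations,
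\[
 \Gamma(s)\le\mu\cdot(0.68-\mu)+\frac{\mu^2}{2(1+\mu)}.
\]
Consequently,
\begin{align*}
 2(1+\mu)\cdot\big(0.174-\Gamma(s)\big)
 &\ge2\mu^3-0.36\mu^2-1.012\mu+0.348\\
 &=2(\mu-0.475)^2(\mu+0.77)+0.00025\cdot(2.15-\mu)>0.
\end{align*}

\emph{Case 2: $s=\infty$.}
Write $g(z)=1-z+D(z)$. By~\eqref{eq:g}, $D(z)=0$ for $z\le1/2$ and
$D(z)=(z-1/2)^2/z$ for $z\ge1/2$. In particular $0\le D\le1/4$. For every
$z\in[0,1]$,
\begin{equation}\label{eq:tangent}
 \int_0^z\big(1-g(x)\big)\,dx-\Big(\frac z2-\frac18\Big)\ge\frac{D(z)}4.
\end{equation}
Indeed, for $z\le1/2$ the left side is $(z-1/2)^2/2\ge0$, and for $z\ge1/2$ it is
\[
 \int_{1/2}^z\frac{x-1/2}{2x}\,dx\ge\frac{(z-1/2)^2}{4z}.
\]
Now let $Z=1-u^*$, so that $\E[Z]=\mu+0.32$. The definition of $\Gamma(\infty)$
and~\eqref{eq:tangent} give
\begin{align*}
 \Gamma(\infty)
 &=\mu-(1+\mu)\cdot\E\left[\int_0^Z\big(1-g(x)\big)\,dx\right]
   +0.28\cdot\E\big[1-Z+D(Z)\big]\\
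 &\le\mu-(1+\mu)\cdot\Big(\frac\mu2+0.035\Big)+0.28\cdot(0.68-\mu)
   +\frac{0.12-\mu}4\cdot\E[D(Z)]\\
 &\le0.1554+0.185\mu-\frac{\mu^2}2+\frac{(0.12-\mu)^+}{16}.
\end{align*}
The last expression is the larger of the two quadratics
\[
 0.1554+0.185\mu-\frac{\mu^2}2\qquad\text{and}\qquad
 0.1629+0.1225\mu-\frac{\mu^2}2.
\]
Their maxima are $0.1554+0.185^2/2<0.173$ and $0.1629+0.1225^2/2<0.171$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By~\eqref{eq:average} and Lemma~\ref{lem:pointwise}, $\Lambda\le0.174$. Apply
Lemma~\ref{lem:reward} and note that $\frac15+\frac58\cdot0.174=0.30875$.
\end{proof}

\subsection{Transferring the Guarantee to a Threshold Ending at Zero}
\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:secretary}]
The case $\E[X^*]=0$ is trivial, so scale the input to have $\E[X^*]=1$. The two
pieces of $\theta$ meet at $t=\omega$, and $\theta(t)=\ell(t/\omega)$ for
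$t\le\omega$. Define a second input by
\[
 (X_i',t_i')=
 \begin{cases}
  \big(X_i,\ t_i/\omega\big),&t_i\le\omega,\\
  \big(0,\ (t_i-\omega)/(1-\omega)\big),&t_i>\omega.
 \end{cases}
\]
These pairs are independent. Conditioned on $X_i$ and on which case occurs, the
time $t_i'$ is uniform on $[0,1]$. So $t_i'$ is independent of $X_i'$, and the
second input is again a prophet secretary input. The first index attaining $X^*$
keeps its value with probability $\omega$, independently of the values. Hence
$\omega\le\E[\max_iX_i']\le1$.

Since $\ell>0$, we have $X_i'>\ell(t_i')$ exactly when $t_i\le\omega$ and
$X_i>\theta(t_i)$. These variables arrive in the same order in both inputs.
Therefore, whenever $\ell$ accepts a value from the second input, $\theta$
accepts the same value from the original one. Theorem~\ref{thm:line}, applied to
the second input, yields
\[
 \E[\ALG_\theta]\ge\omega-0.30875=0.691.\qedhere
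\]
\end{proof}

\section*{Declaration for the Use of AI}
This note, including its proofs, was produced by an AI model.

\end{document}
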